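\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Aut}{\mathcal{A}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\edge}[1]{\xrightarrow{\,#1\,}}

\begin{document}

\title[The word problem for tree-like inverse monoids]{A short solution of the word problem for inverse monoids with tree-like Sch\"utzenberger graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20M18, 20M05, 20F10, 68Q45}
\keywords{word problem, tree-like inverse monoid, Sch\"utzenberger graph, context-free graph, partial action}

\begin{abstract}
We give a short proof of the theorem of Gray, Silva and Szak\'acs that finitely presented tree-like inverse monoids have context-free Sch\"utzenberger languages and a uniformly solvable word problem. The proof uses actions by partial bijections in place of Stephen's iterative construction. The same method shortens their proof that hyperbolic Sch\"utzenberger graphs do not guarantee a solvable word problem.
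\end{abstract}

\maketitle

\section{Introduction}

In the 1980s, Muller and Schupp \cite{MS83,MS85} discovered that a group has a context-free word problem exactly when its Cayley graph repeats itself at infinity: deleting balls about the identity leaves only finitely many kinds of components. These groups turned out to be the ones whose Cayley graphs are quasi-isometric to trees. For an inverse monoid, the role of the Cayley graph is shared among the Sch\"utzenberger graphs, which control the word problem by the work of Stephen \cite{Ste}. Such a graph need not have any symmetry, so any repetition in it has to be extracted from the presentation.

Margolis and Meakin \cite{MM} used Rabin's tree theorem to solve the word problem for a class of presentations whose Sch\"utzenberger graphs are trees. A general result was obtained by Gray, Silva and Szak\'acs \cite{GSS}. They call an inverse monoid \emph{tree-like} if all its Sch\"utzenberger graphs are quasi-isometric to trees, with no uniformity required of the constants. For finite presentations they prove that
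\begin{itemize}
\item in a tree-like Sch\"utzenberger graph, the geodesics from the initial vertex form a rational language (Theorem \ref{thm:geo} below);
\item the language of the corresponding automaton is context-free (Theorem \ref{thm:cf});
\item one algorithm solves the word problem in all tree-like inverse monoids (Theorem \ref{thm:wp}).
\end{itemize}
Their argument follows individual expansions and foldings through Stephen's procedure to show that a branch of the graph is determined by a neighborhood of the set that cuts it off. It then introduces finite approximations called saplings, proves that they exist, that they can be grown and that they converge to the right graph, and finally searches for one. We know of no other proof in the literature. Rodaro \cite{Rod}, who proved the converse of the second statement, and W\"achter \cite{Wae} both quote the result from \cite{GSS}.

In this paper we prove the three statements without expansions, foldings or saplings. There are two changes. First, we keep from \cite[Lemmas 4.1--4.3]{GSS} the idea that a branch is determined by such a neighborhood, but we prove it by writing down one action of the monoid, a product twisted by transpositions (Lemma \ref{lem:ext}). It follows directly that a tree-like Sch\"utzenberger graph has finitely many kinds of branches. Second, our algorithm for the word problem never has to recognize a Sch\"utzenberger graph. Any action in which two words behave differently proves them unequal, and for the finitely described actions we use, the defining relations can be checked by inspection.

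The remaining ingredients are known, and we prove them in the form we need. The passage from finitely many branches to a pushdown automaton is due to Muller and Schupp \cite{MS85}; our encoding is close to the one used for trees in \cite{Wae}. The twisted product resembles the permutation voltage construction of graph coverings \cite{GT}. Searching simultaneously for a proof and a counterexample goes back to McKinsey \cite{McK}. A general version with infinite counterexamples of bounded width is developed in \cite{FLOR}. It rests on decidability theorems for monadic second-order logic, which we do not need: beyond the definitions, our proofs of the three statements use only the textbook facts recalled in Section \ref{sec:pre}.

Section \ref{sec:cones} is about graphs alone, and Section \ref{sec:tree} contains the main argument. In Section \ref{sec:hyp} we apply the same viewpoint to the other result of \cite{GSS}, that the word problem can be unsolvable when the Sch\"utzenberger graphs are merely hyperbolic. We end with a question on complexity.

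\section{Preliminaries}\label{sec:pre}

\subsection{Graphs}
Let $A$ be a finite set. Letters are elements of $A\cup A^{-1}$, and $|u|$ is the length of a word $u$. A \emph{graph} is a set of vertices together with a set of triples $x\edge{a}y$, called edges, where $x,y$ are vertices and $a$ is a letter. We require that the inverse $y\edge{a^{-1}}x$ of each edge is an edge. Graphs need not be connected, and a set of vertices is identified with the subgraph it induces. A \emph{morphism} is a map of vertices that sends edges to edges with the same label.

A graph is \emph{deterministic} if no two edges have the same initial vertex and label. In this case we write $x\cdot u$ for the end of the path labeled $u$ from $x$, and say that $u$ \emph{can be read} at $x$ if this path exists. Thus words act on the right as partial bijections, with $u^{-1}$ acting as the inverse of $u$. Two morphisms from a connected graph to a deterministic graph are equal as soon as they agree at one vertex.

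A connected graph carries the path metric $d$, and is \emph{tree-like} if it is quasi-isometric to a tree. We use only the following consequence: there are a map $\pi$ to a tree and constants $\lambda,\mu$ such that
\begin{equation}\label{eq:qi}
d(x,y)\le 1\ \Rightarrow\ d(\pi x,\pi y)\le\lambda,
\qquad\quad
d(\pi x,\pi y)\le 2\lambda\ \Rightarrow\ d(x,y)\le\mu .
\end{equation}

\subsection{Automata and languages}
A language is \emph{rational} if a finite automaton accepts it, and \emph{context-free} if a pushdown automaton does. A configuration of a pushdown automaton consists of a state and the contents of the stack. The input words that lead from one given configuration to another form a context-free language. See \cite{HU} for background.

\subsection{Inverse monoids}
We refer to \cite{Law,Ste} for the basic notions. Fix a finite presentation $M=\Inv\langle A\mid R\rangle$, and let $K\ge1$ be an integer bounding the lengths of both sides of every relation in $R$. We use the same symbol for a word and the element of $M$ it represents. The natural partial order is given by $w\le u$ if $ww^{-1}u=w$.

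The \emph{Sch\"utzenberger graph} $\Sch(w)$ has as its vertex set the $\mathcal R$-class $\{x\in M: xx^{-1}=ww^{-1}\}$, with an edge $x\edge{a}xa$ whenever both ends lie in this set. It is connected and deterministic. A word $u$ can be read at $x$ exactly when $xu$ is a vertex, and then $x\cdot u=xu$. We take $x_0=ww^{-1}$ as the root. The \emph{Sch\"utzenberger automaton} $\Aut(w)$ is $\Sch(w)$ with initial vertex $x_0$ and terminal vertex $w$, so its language is
\[
L(\Aut(w))=\{u: x_0\cdot u=x_0\cdot w\}=\{u: w\le u\}.
\]

A \emph{model} is a deterministic graph on which the two sides of each relation in $R$ act as the same partial bijection. Every $\Sch(w)$ is a model, and it has the following familiar universal property.

\begin{lemma}\label{lem:univ}
If $w$ can be read at a vertex $\theta$ of a model $\Theta$, then there is a morphism $\Sch(w)\to\Theta$ sending $x_0$ to $\theta$.
\end{lemma}

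\begin{proof}
The partial bijections of $\Theta$ form an inverse monoid, so the action of words factors through $M$. For $x\in\Sch(w)$ we have $\theta\cdot xx^{-1}=\theta\cdot ww^{-1}=\theta$. Hence $\theta\cdot x$ is defined, and $x\mapsto\theta\cdot x$ is the required morphism.
\end{proof}

\section{Cones and finite descriptions of graphs}\label{sec:cones}

In this section $\Gamma$ is a connected deterministic graph with a root $x_0$. The \emph{level} of a vertex is its distance from $x_0$. A \emph{cone of level $n$} is a component $C$ of the set of vertices of level at least $n$, and its \emph{frontier} $\partial C$ is its set of vertices of level $n$. These are the end-cones of Muller and Schupp, and differ from the geodesic cones of \cite{GSS}.

There are finitely many cones of each level, and the frontiers partition $\Gamma$ into nonempty finite sets. If $n\ge1$, then $\partial C$ consists of the vertices of $C$ that have a neighbor outside $C$. The components of $C\setminus\partial C$ are the cones of level $n+1$ inside $C$, which we call its \emph{children}. An \emph{isomorphism of cones} is a graph isomorphism that maps frontier onto frontier. It restricts to isomorphisms between the children, since the frontier of a child of $C$ consists of its vertices adjacent to $\partial C$.

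The following standard observation (compare \cite{Ant}) is our only use of the tree-like hypothesis.

\begin{lemma}\label{lem:front}
If $\Gamma$ is tree-like, then its frontiers have uniformly bounded diameter in $\Gamma$.
\end{lemma}

\begin{proof}
Take $\pi,\lambda,\mu$ as in \eqref{eq:qi}. Let $C$ have level $n$, let $x,y\in\partial C$, and let $c$ be the median of $\pi x_0,\pi x,\pi y$ in the tree. Every path in the tree between two of these three points passes through $c$. So every path in $\Gamma$ between two of $x_0,x,y$ has a vertex whose image is within $\lambda$ of $c$. Choose such vertices $x'$ and $y'$ on geodesics from $x_0$ to $x$ and to $y$, and $z$ on a path from $x$ to $y$ in $C$. They are pairwise within distance $\mu$. As $z$ has level at least $n$, both $x'$ and $y'$ have level at least $n-\mu$. Thus $d(x,x')\le\mu$ and $d(y,y')\le\mu$, giving $d(x,y)\le3\mu$.
\end{proof}

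\begin{definition}
A \emph{pattern} consists of
\begin{itemize}
\item a finite rooted directed multigraph $T$, whose vertices and edges we call nodes and arrows;
\item pairwise disjoint finite sets $F_i$, one for each node $i$;
\item finitely many \emph{rules} $p\edge{a}\sigma q$, where $a$ is a letter, $p\in F_i$, $q\in F_j$, and $\sigma$ is a path of length $0$ or $1$ from $i$ to $j$ in $T$.
\end{itemize}
An \emph{address} is a path in $T$ starting at the root. For an address $\alpha$ ending at $i$, let $F_\alpha=\{\alpha p:p\in F_i\}$. The \emph{unfolding} of the pattern is the graph with vertex set $\bigcup_\alpha F_\alpha$ whose edges are $\alpha p\edge{a}\alpha\sigma q$, for each vertex $\alpha p$ and rule $p\edge{a}\sigma q$, together with their inverses.
\end{definition}

\begin{lemma}[after \cite{MS85}]\label{lem:pattern}
If $\Gamma$ has finitely many cones up to isomorphism, then it is isomorphic to the unfolding of a pattern, with the frontiers of level $n$ corresponding to the sets $F_\alpha$ with $|\alpha|=n$.
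\end{lemma}

\begin{proof}
As nodes take one cone from each isomorphism class, including $\Gamma$ itself as the root, and put $F_C=\partial C$. For each node $C$ and each child $D$ of $C$, choose an isomorphism of cones $\sigma\colon C'\to D$ with $C'$ a node, and regard $\sigma$ as an arrow from $C$ to $C'$. A path $\sigma_1\cdots\sigma_n$ in $T$ then defines a map $\sigma_1\circ\dots\circ\sigma_n$, an empty path giving the identity.

By induction on $n$, each address of length $n$ maps its last node isomorphically onto a cone of level $n$, and each cone of level $n$ arises from exactly one address. Since the frontiers partition $\Gamma$, every vertex is uniquely of the form $\alpha(p)$, with $\alpha$ an address ending at a node $C$ and $p\in\partial C$.

As rules take all $p\edge{a}\sigma q$ for which $p\edge{a}\sigma(q)$ is an edge of $\Gamma$. For $p\in\partial C$, these list the edges of $C$ starting at $p$. The map $\alpha$ carries them bijectively to the edges of $\alpha(C)$ starting at $\alpha(p)$, that is, to the edges of $\Gamma$ starting at $\alpha(p)$ that do not lower the level. Every other edge of $\Gamma$ is the inverse of an edge that raises the level. So $\alpha p\mapsto\alpha(p)$ is an isomorphism.
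\end{proof}

\section{Tree-like Sch\"utzenberger graphs}\label{sec:tree}

Let $\Gamma=\Sch(w)$, with root $x_0=ww^{-1}$. The \emph{collar} $N(C)$ of a cone $C$ is the subgraph induced by the vertices of $\Gamma$ within distance $K$ of $\partial C$. Everything in this section rests on the next lemma, which holds whether or not $\Gamma$ is tree-like.

\begin{lemma}\label{lem:ext}
Let $C$ be a cone of level greater than $|w|$, and let $\varphi\colon N(C)\to\Theta$ be a morphism to a model. Then some morphism $C\to\Theta$ agrees with $\varphi$ on $\partial C$.
\end{lemma}

\begin{proof}
Enlarge $\Theta$ to a model $\Theta_*$ by adding a new vertex $*$ with a loop for every letter. For $x\in N(C)$, let $\tau_x$ be the permutation of the vertices of $\Theta_*$ that transposes $*$ and $\varphi(x)$, acting on the right. If $x\edge{a}y$ is an edge of $N(C)$, then the partial bijection $a$ of $\Theta_*$ fixes $*$ and sends $\varphi(x)$ to $\varphi(y)$. Therefore
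\begin{equation}\label{eq:slide}
\tau_x\,a=a\,\tau_y .
\end{equation}

Call an edge of $\Gamma$ \emph{crossing} if exactly one of its ends is in $C$. That end is in $\partial C$, so the edge lies in $N(C)$. Define a graph $\Delta$ on the pairs $(x,\theta)\in\Gamma\times\Theta_*$ by setting, for each edge $x\edge{a}y$ of $\Gamma$ and each $\theta$ at which $a$ can be read,
\[
(x,\theta)\cdot a=
\begin{cases}
(y,\ \theta\cdot a\tau_y)&\text{if the edge is crossing,}\\
(y,\ \theta\cdot a)&\text{otherwise.}
\end{cases}
\]
By \eqref{eq:slide}, the inverse of $a\tau_y$ is $a^{-1}\tau_x$, so $\Delta$ is indeed a deterministic graph.

We check that $\Delta$ is a model. Let $r=s$ be a relation and let $x\in\Gamma$. If neither word can be read at $x$, then neither can be read at any $(x,\theta)$. Otherwise they label paths from $x$ to the same vertex $y$. If these paths have no crossing edge, they act on the second coordinate as $r$ and $s$. If there is a crossing edge, the two paths form a closed path of length at most $2K$ that meets $\partial C$, so both lie in $N(C)$. Using \eqref{eq:slide} to move all transpositions to the right, we find that they act as $r\tau_y^k$ and $s\tau_y^k$, where $k=1$ if exactly one of $x,y$ is in $C$, and $k=0$ otherwise. In both cases the two actions agree, because $\Theta_*$ is a model.

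The path labeled $w$ from $x_0$ is too short to reach $C$, so $w$ can be read at $(x_0,*)$. Lemma \ref{lem:univ} gives a morphism $\Gamma\to\Delta$ with $x_0\mapsto(x_0,*)$, necessarily of the form $x\mapsto(x,h(x))$. On a geodesic from $x_0$ to $x\in\partial C$, only the last edge is crossing, so $h(x)=*\cdot\tau_x=\varphi(x)$. No edge of $C$ is crossing, so $h$ restricts to a morphism $C\to\Theta_*$. Its image is connected and meets $\Theta$, and hence lies in $\Theta$.
\end{proof}

\begin{proposition}\label{prop:finite}
If $\Sch(w)$ is tree-like, then it has finitely many cones up to isomorphism. Hence it is the unfolding of a pattern, as in Lemma \ref{lem:pattern}.
\end{proposition}

\begin{proof}
Only finitely many cones have level at most $|w|$. Degrees are at most $2|A|$, so by Lemma \ref{lem:front} the collars have bounded size. It therefore suffices to show that cones $C,D$ of levels greater than $|w|$ are isomorphic whenever some isomorphism $\varphi\colon N(C)\to N(D)$ maps $N(C)\cap C$ onto $N(D)\cap D$.

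Such a map sends $\partial C$ onto $\partial D$, as these are the vertices of the cones that have a neighbor outside. Lemma \ref{lem:ext} gives morphisms $f\colon C\to\Gamma$ and $g\colon D\to\Gamma$ that agree with $\varphi$ and $\varphi^{-1}$ on the frontiers. We claim that every $x\in C$ satisfies
\[
f(x)\in D\quad\text{and}\quad g(f(x))=x .
\]
This holds on $\partial C$, and $C$ is connected, so it is enough to pass from $x$ to $y$ along an edge $x\edge{a}y$ of $C$. Suppose that $f(y)=f(x)\cdot a$ is not in $D$. Then $f(x)\in\partial D$, so $x=\varphi^{-1}(f(x))$, and $y=x\cdot a=\varphi^{-1}(f(x)\cdot a)$ is not in $C$, a contradiction. Thus $f(y)\in D$, and $g(f(y))=g(f(x))\cdot a=y$. This proves the claim. By symmetry, $f$ and $g$ are mutually inverse isomorphisms of cones.
\end{proof}

\subsection{Geodesics and languages}
Both language-theoretic results can now be read off from the pattern.

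\begin{theorem}[{\cite[Theorem 4.5]{GSS}}]\label{thm:geo}
If $M$ is finitely presented and $\Sch(w)$ is tree-like, then the labels of the geodesics of $\Sch(w)$ starting at $x_0$ form a rational language.
\end{theorem}

\begin{proof}
Take the pattern from Proposition \ref{prop:finite}. A path from $x_0$ is geodesic exactly when each of its edges lengthens the address. The labels of these paths are accepted by the finite automaton with state set $\bigcup_iF_i$, initial state $x_0$, all states terminal, and a transition $p\edge{a}q$ for each rule $p\edge{a}\sigma q$ with $|\sigma|=1$.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.13]{GSS}}]\label{thm:cf}
If $M$ is finitely presented and $\Sch(w)$ is tree-like, then $L(\Aut(w))$ is context-free.
\end{theorem}

\begin{proof}
With the same pattern, regard the vertex $\alpha p$ as the configuration with state $p$ and stack $\alpha$, the top being on the right. A rule $p\edge{a}\sigma q$ provides two instructions: go from $p$ to $q$, reading $a$ and pushing $\sigma$; and go from $q$ to $p$, reading $a^{-1}$ and popping $\sigma$. The moves of this pushdown automaton from a vertex are exactly the edges starting there. So $L(\Aut(w))$ is the set of words leading from the configuration $x_0$ to the configuration $x_0\cdot w$.
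\end{proof}

\subsection{The word problem}

\begin{lemma}\label{lem:check}
Given a finite presentation and a pattern, one can decide whether the unfolding is a model.
\end{lemma}

\begin{proof}
To test determinism and the relations at a vertex $z$, we list the finitely many paths of length at most $K$ from $z$ and compare their labels and ends. If $z=\beta\gamma p$ with $|\gamma|=K$, these paths never alter the prefix $\beta$. The outcome is therefore unchanged when $\beta$ is replaced by another address ending at the same node. If $T$ has $m$ nodes, there is such an address of length less than $m$. So it suffices to test the finitely many vertices $\alpha p$ with $|\alpha|<K+m$.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.15]{GSS}}]\label{thm:wp}
There is an algorithm which, given a finite presentation of a tree-like inverse monoid $M$ and words $u,v$, decides whether $u=v$ in $M$.
\end{theorem}

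\begin{proof}
Run two searches in parallel.
\begin{enumerate}
\item Search for a derivation of $u=v$ from $R$ and the identities of inverse monoids.
\item Search for a pattern whose unfolding is a model, together with a vertex $z$ at which $u$ and $v$ act differently. (This includes the case where just one of $z\cdot u$, $z\cdot v$ is defined.)
\end{enumerate}
Each candidate in (2) can be tested, by Lemma \ref{lem:check}. If $u=v$ in $M$, then the first search succeeds, and the second cannot since $M$ acts on every model. If $u\ne v$, then the first cannot succeed, and we may assume by symmetry that $u\not\le v$. Then $u$ and $v$ act differently at the root of the model $\Sch(u)$, which is the unfolding of a pattern by Proposition \ref{prop:finite}. So the second search succeeds.
\end{proof}

\subsection{Computing the automata}
The proof of the main theorem is now complete. The algorithm in \cite{GSS} also constructs a pushdown automaton for $L(\Aut(w))$ along the way. We did not need this, but it too follows from Lemma \ref{lem:ext}.

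\begin{proposition}\label{prop:eff}
Given a finite presentation and a word $w$ with $\Sch(w)$ tree-like, one can compute automata for the languages in Theorems \ref{thm:geo} and \ref{thm:cf}.
\end{proposition}

\begin{proof}
Consider the patterns whose unfolding $\Delta$ is a model in which exactly one vertex $z_0$ has empty address, $w$ can be read at $z_0$, and every other vertex has a neighbor with a shorter address. These conditions are decidable as in Lemma \ref{lem:check}, and they imply $d(z_0,\alpha p)=|\alpha|$. Let $\Delta_n$ be the ball of radius $n$ about $z_0$. For an address $\alpha$, let $N_\alpha$ be the $K$-neighborhood of $F_\alpha$, and let $B_\alpha$ consist of the vertices $\alpha\beta q$ with $|\beta|\le K+1$. Call such a pattern \emph{certified} if the following hold in every model $\Theta$.
\begin{enumerate}
\item[(a)] If $w$ can be read at $\theta$, then some morphism $\Delta_{|w|+K+1}\to\Theta$ sends $z_0$ to $\theta$.
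\item[(b)] If $|\alpha|>|w|$, then each morphism $N_\alpha\to\Theta$ agrees on $F_\alpha$ with some morphism $B_\alpha\to\Theta$.
\end{enumerate}
Deleting a cycle of $\alpha$ that precedes its last $K$ arrows does not change the isomorphism type of $(N_\alpha,F_\alpha,B_\alpha)$. So in (b) we need only $|\alpha|\le|w|+K+m$, where $m$ is the number of nodes. Thus (a) and (b) amount to one first-order sentence about $\Theta$, computable from the pattern. Being a model is also a first-order sentence. By G\"odel's completeness theorem, the certified patterns can be enumerated. The pattern of Proposition \ref{prop:finite} is among them, by Lemmas \ref{lem:univ} and \ref{lem:ext}.

It remains to see that any certified pattern unfolds to $\Sch(w)$, with $z_0$ corresponding to $x_0$. By (a), for $n=|w|+1$ there is a morphism $h\colon\Delta_{n+K}\to\Sch(w)$ with $h(z_0)=x_0$. Given such an $h$ for any $n>|w|$, apply (b) to its restriction to each $N_\alpha$ with $|\alpha|=n$. The resulting morphism on $B_\alpha$ agrees with $h$ on $B_\alpha\cap\Delta_{n+K}$, since each component of this graph meets $F_\alpha$. These $B_\alpha$ are disjoint, and they contain all vertices and edges of $\Delta_{n+K+1}$ not in $\Delta_{n+K}$. Hence $h$ extends to $\Delta_{n+K+1}$, and by induction to $\Delta$. Lemma \ref{lem:univ} gives a root-preserving morphism in the other direction, and the two are mutually inverse.
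\end{proof}

On any input, this search can halt only if $L(\Aut(w))$ is context-free, and then $\Sch(w)$ is tree-like by \cite[Theorem 1]{Rod}. So, like the search in \cite{GSS}, it halts exactly in the tree-like case.

\section{Hyperbolic Sch\"utzenberger graphs}\label{sec:hyp}

A connected graph is \emph{$\delta$-hyperbolic} if each side of a geodesic triangle lies within distance $\delta$ of the union of the other two. An inverse monoid is \emph{$E$-unitary} if only idempotents map to the identity of its greatest group image.

\begin{theorem}[{\cite[Theorem 5.1]{GSS}}]
There are $\delta>0$ and a finitely presented $E$-unitary inverse monoid with unsolvable word problem whose Sch\"utzenberger graphs are all $\delta$-hyperbolic. Its relations can be taken to have the form $r=1$ with $r$ a positive word.
\end{theorem}

The example is that of \cite{GSS}, which uses a construction of Gray \cite{Gra}; only the verification differs. We quote two facts about groups. By Rips \cite{Rips}, some group $H$ with a finite $C'(1/6)$ presentation has a finitely generated subgroup $Q$ with undecidable membership problem. Also, if a group has a finite $C'(1/6)$ presentation, then its Cayley graph for any finite generating set is hyperbolic \cite{GH}. This applies to $G=H*\langle t\rangle$, which has the same relators as $H$.

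\begin{proof}
Choose a finite monoid presentation $\langle B\mid r=1\ (r\in R_0)\rangle$ of $H$, with an involution $b\mapsto b'$ of $B$ such that $bb'\in R_0$ for all $b$, and with a subset $B_0=B_0'$ of $B$ that generates $Q$. Put
\[
M=\Inv\langle B,t,t'\mid r=1\ (r\in R_0),\quad tt'=1,\quad tbt'tb't'=1\ (b\in B_0)\rangle .
\]
The greatest group image of $M$ is $G$. A model is the same thing as an $H$-set with an everywhere defined injection $t$ whose image is $Q$-invariant, the letter $t'$ acting as $t^{-1}$.

For $v\in B^*$, put $u=tvt'$. If $v$ represents an element of $Q$, then $u$ can be read everywhere in every model, in particular at the root of $\Sch(1)$, and so $uu^{-1}=1$ in $M$. Otherwise $u$ can be read nowhere in the model $H\times\mathbb N$, where $H$ acts by right multiplication on the first factor and $t$ is any bijection onto $Q\times\mathbb N$. In that case $uu^{-1}\ne1$. Hence the word problem of $M$ is unsolvable.

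Let $X$ be the Cayley graph of $G$ for these generators, and choose $\delta>0$ such that $X$ is $\delta$-hyperbolic. The cosets $gH$ form a tree, in which adjacent cosets are joined at a single pair of vertices $x,xt$, which we call a \emph{bridge}. Given a word $w$, consider the pairs $(\Omega,h)$, where $\Omega\subseteq X$ is a connected union of cosets containing $1$ and $h\colon\Omega\to\Sch(w)$ is a morphism with $h(1)=x_0$. Since $H$ acts on $\Sch(w)$, there is such a pair with $\Omega=H$. By Zorn's lemma there is a maximal one.

If $x\in\Omega$ and a letter $a$ can be read at $h(x)$, then $xa\in\Omega$. Indeed, otherwise the coset $xaH$ would be joined to $\Omega$ only by the bridge $x,xa$, and $xag\mapsto h(x)\cdot ag$ $(g\in H)$ would extend $h$. So every word that can be read at $h(x)$ can be read at $x$ in $\Omega$. In particular $w$ can be read at $1$, and each relator can be read at each vertex, along a path which is closed because it lies in $X$. Thus $\Omega$ is a model, and Lemma \ref{lem:univ} supplies an inverse of $h$.

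A path that leaves $\Omega$ can return only over the same bridge. So $\Omega\cong\Sch(w)$ is convex in $X$, and therefore $\delta$-hyperbolic. Finally, if $w=1$ in $G$, then $w$ labels a closed path at $1$ in $\Omega$. Hence $w=x_0\cdot w=x_0$ is idempotent, and $M$ is $E$-unitary.
\end{proof}

\section{An open question}

The searches in Theorem \ref{thm:wp} give no bound on the running time. The proof of Proposition \ref{prop:finite} does bound the number of isomorphism classes of cones of level greater than $|w|$, in terms of the presentation and the diameters of the frontiers alone. This suggests the following question, to which we do not know the answer.

\begin{question}
Let $M$ be a finitely presented inverse monoid whose Sch\"utzenberger graphs are quasi-isometric to trees with uniform constants. Is the word problem of $M$ solvable in polynomial time?
\end{question}

\end{document}
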